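\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\db}{\mathbf{d}}
\newcommand{\nb}{\mathbf{n}}

\title{Optimal fMRI designs of every length via circulant arrays\\ with prescribed pair counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The information that a functional magnetic resonance imaging (fMRI) design carries about hemodynamic response functions (HRFs) is determined by how often each pair of stimuli occurs at each lag. Optimal values of these counts are known in several settings, but sequences attaining them have been available only for special design lengths or for very short HRFs. We prove a general existence theorem. For any fixed number of stimulus types, any length $N$ and any HRF length $K\le cN/(\log N)^2$, every integer table of counts in a spectral neighborhood of independence is attained by a sequence. The range of $K$ is best possible up to a factor of order $\log N$. In this range we obtain exactly optimal designs for estimating one HRF and for comparing two HRFs at every $N$. We also show that circulant orthogonal arrays with $s$ levels exist whenever $s^2$ divides $N$, and that the exact $\Phi_p$-optimal design problem for several stimulus types is equivalent to an integer minimization over the counts alone.
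\end{abstract}

\section{Introduction}\label{sec1}

In an event-related fMRI experiment, a subject receives brief stimuli of $Q$ types while a scanner records the brain at $N$ time points. The response to each type is described by its hemodynamic response function (HRF), whose heights at $K$ successive time points are to be estimated. The experimenter chooses which stimulus, if any, to present at each time. Every column of the resulting model matrix is a shift of one of $Q$ indicator sequences. This shift structure separates fMRI design from classical weighing and factorial design, and it makes optimal designs hard to construct.

Bura\v{c}as and Boynton (2002) proposed $m$-sequences as designs, and Liu and Frank (2004) derived efficiency bounds for several stimulus types. Kao (2015) obtained universally optimal designs for comparing two HRFs. Cheng and Kao (2015) identified optimal information matrices for $N=4t-1$, $4t$ and $4t+1$, and attained them by Hadamard sequences with at most two symbols inserted. They left open the lengths $4t+2$, larger numbers of stimulus types and correlated errors. Cheng, Kao and Phoa (2017) and Lin, Phoa and Kao (2017a) continued this program. The latter paper introduced circulant almost orthogonal arrays and treated some designs with three and four symbols; see also Lu, Mishima, Miyamoto and Jimbo (2021).

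The results in this line of work say that a design is optimal \emph{if} it has a certain information matrix. The designs themselves come from difference sets, finite fields or computer search. Existence is the main difficulty, even for $Q=1$ and $N=4t$, where the object sought is a circulant partial Hadamard matrix with zero row sums [Craigen, Faucher, Low and Wares (2013), Lin, Phoa and Kao (2017b)]. Algebraic constructions allow $K$ proportional to $N$ at special lengths. We know of no earlier result that covers every length with $K$ as large as a fixed power of $N$. Without the shift structure, partial Hadamard matrices with almost $N$ rows exist for all $N=4t$ [Young (2026)]. For orthogonal arrays whose number of levels is not a prime power, the general results of Kuperberg, Lovett and Peled (2017) and Harvey and Sahami (2024) give run sizes that are polynomial, rather than nearly linear, in the number of factors.

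We settle the existence question for all $Q$ and $N$ when $K\le cN/(\log N)^2$. Our main theorem states that integrality is the only restriction on the lagged pair counts of a sequence, as long as their deviation from independence has spectral size at most $cN$. The statement becomes false when $K$ is a sufficiently large multiple of $N/\log N$, and the HRFs are not even estimable unless $QK<N$. We show that every optimal table of counts lies in the neighborhood covered by the theorem. This gives exactly optimal designs in all four residue classes of $N$ for one stimulus type, and a characterization of the exactly $\Phi_p$-optimal designs for any number of types.

The proof starts from a random sequence containing reserved segments, and uses these to remove the error in the counts, one range of lags at a time. Reserving a flexible part of a random structure is the absorption idea familiar from design theory; see Keevash (2014). Our segments are built from the complementary sequences of Golay, Shapiro and Rudin [Golay (1961), Rudin (1959)] and their $q$-ary analogues [Paterson (2000)]. We also use a device of Krivine (1979) to prescribe covariances. The difficulty specific to this problem is that each correction creates new errors that are quadratic in the correction. We confine them to shorter lags and show that they do not accumulate.

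Section~\ref{sec2} describes the model and gives the existence theorem and its consequences for estimating HRFs. Section~\ref{sec3} concerns the comparison of two HRFs, and Section~\ref{sec4} lists what remains open. The existence theorem is proved in the Appendix.

\section{Designs for estimating the HRFs}\label{sec2}

\subsection{Statistical model and design selection criteria}\label{sec2.1}

A design is a sequence $\db=(d_1,\ldots,d_N)^T\in\{0,1,\ldots,Q\}^N$, where $d_i=\alpha\ge1$ means that a stimulus of type $\alpha$ is presented at time $i$, and $d_i=0$ means no stimulus. As in Cheng and Kao (2015), the end of the sequence is also presented before scanning begins, so subscripts are read modulo $N$. Let $e_1,\ldots,e_Q$ be the unit vectors of $\mathbb R^Q$, and put $x_i=e_\alpha$ if $d_i=\alpha\geq 1$ and $x_i=0$ if $d_i=0$. The model is
\begin{equation}\label{model}
y_i=\gamma+x_i^T\mathbf h_1+x_{i-1}^T\mathbf h_2+\cdots+x_{i-K+1}^T\mathbf h_K+\varepsilon_i,\qquad i=1,\ldots,N .
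\end{equation}
Here $\mathbf h_k\in\mathbb R^Q$ holds the $k$th heights of the $Q$ HRFs, $\gamma$ is a nuisance parameter, and the errors are uncorrelated with a common variance.

Let $\Mb(\db)$ be the information matrix for $\mathbf h_1,\ldots,\mathbf h_K$. For a positive definite $\Mb$ of order $v$, put
\[
\Phi_0\{\Mb\}=|\Mb|^{-1/v},\qquad \Phi_p\{\Mb\}=[\tr(\Mb^{-p})/v]^{1/p}\quad(0<p<\infty),
\]
and let the value be $+\infty$ for other matrices. The cases $p=0$ and $p=1$ are the $D$- and $A$-criteria. A \emph{type 1 criterion} is a sum $\sum_i f(\lambda_i)$ over the eigenvalues of $\Mb$, where $f'<0$, $f''>0$, $f'''<0$ and $f(0+)=\infty$. Each $\Phi_p$ is equivalent to such a criterion. Universal optimality is meant in the sense of Kiefer (1975). Optimality is always over all designs of length $N$.

\subsection{Pair counts and circulant arrays}\label{sec2.2}

Let $n_\alpha$ be the number of occurrences of the symbol $\alpha$, and let $\nb=(n_1,\ldots,n_Q)^T$. The $(\alpha,\beta)$th element of $\Tb_k=\sum_i x_ix_{i+k}^T$ counts the times $i$ with $(d_i,d_{i+k})=(\alpha,\beta)$. The counts of pairs involving the symbol $0$ are then determined by subtraction. Define
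\begin{equation}\label{D}
\Db_0=\diag(\nb)-\nb\nb^T/N,\qquad \Db_k=\Tb_k-\nb\nb^T/N,\qquad \Db_{-k}=\Db_k^T\quad(k\ge1).
\end{equation}
Then $\Mb(\db)$ is the block Toeplitz matrix
\begin{equation}\label{M}
\Mb=(\Db_{k-l})_{k,l=1,\ldots,K}.
\end{equation}

\begin{definition}
A \emph{table} consists of nonnegative integers $n_0,\ldots,n_Q$ with sum $N$ and arbitrary $Q$-by-$Q$ integer matrices $\Tb_1,\ldots,\Tb_{K-1}$. Its matrices $\Db_k$ and $\Mb$ are defined by (\ref{D}) and (\ref{M}). A design \emph{realizes} the table if it has these counts. The \emph{rounded table} for $n_0,\ldots,n_Q$ has $\Tb_k(\alpha,\beta)=\lfloor n_\alpha n_\beta/N\rfloor$ for all $k$.
\end{definition}

A \emph{circulant orthogonal array} with $s$ levels and $K$ factors is formed by $K$ successive cyclic shifts of a sequence on $s$ symbols in which every ordered pair of symbols occurs $N/s^2$ times at each lag $1,\ldots,K-1$. It is an orthogonal array of strength two [Hedayat, Sloane and Stufken (1999)].

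For a Laurent polynomial $g$, we write $\|g\|_\infty=\max_{|z|=1}|g(z)|$. If $g$ has matrix coefficients, the maximum is also taken over the elements.

\subsection{Main results}\label{sec2.3}

\begin{theorem}\label{main}
For every $Q\ge1$ and $\delta>0$ there is a $c_0=c_0(Q,\delta)>0$ with the following property. Let $N\geq 2$ and $K\le c_0N/(\log N)^2$. Then every table such that $\min_{0\le\alpha\le Q} n_\alpha\ge\delta N$ and
\begin{equation}\label{near}
\Bigl\|\sum_{k=1}^{K-1}\Db_kz^k\Bigr\|_\infty\le c_0N
\end{equation}
is realized by a design.
\end{theorem}

The order of the bound in (\ref{near}) cannot be increased, since the elements of $\Tb_k$ lie between $0$ and $N$. The range of $K$ is sharp up to one logarithm.

\begin{proposition}\label{sharp}
Fix $Q$ and $c_0>0$, and let $K=\lceil 4N\log(Q+1)/\log N\rceil+1$. If $N$ is large, then for any $n_0,\ldots,n_Q$ there is a table that satisfies (\ref{near}) and is not realized by any design.
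\end{proposition}

\begin{proof}
Add independent integers, uniform on $[-N^{1/3},N^{1/3}]$, to the elements $\Tb_k(1,1)$ of the rounded table. By Hoeffding's inequality and (\ref{net}) in the Appendix, the left side of (\ref{near}) is $O(K+N^{5/6}\sqrt{\log N})=o(N)$ with probability at least $1/2$. Hence at least $N^{(K-1)/3}/2$ tables satisfy (\ref{near}). This exceeds the number $(Q+1)^N$ of designs.
\end{proof}

Our first application holds for any number of stimulus types. It replaces the search over sequences by a minimization over tables, in which no combinatorial constraint remains.

\begin{theorem}\label{reduce}
Fix $Q\ge1$ and $p\in[0,\infty)$. There are $c_1,C_1>0$ such that, for $K\le c_1N/(\log N)^2$, every table minimizing $\Phi_p\{\Mb\}$ over all tables is realized by a design. Thus a design is $\Phi_p$-optimal if and only if its table is such a minimizer. Moreover,
\begin{equation}\label{bound}
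\min_{\nb}\Phi_p\{\Db_0\}\le\min_{\db}\Phi_p\{\Mb(\db)\}\le\Bigl(1+\frac{C_1K}{N^2}\Bigr)\min_{\nb}\Phi_p\{\Db_0\}.
\end{equation}
\end{theorem}

\begin{proof}
In this proof, constants depend only on $Q$ and $p$. By taking $c_1$ small, we may assume that $N$ is large and $K/N$ is small. Let $f(x)=x^{-p}$, or $f(x)=-\log x$ if $p=0$, and put $\Delta(a,b)=f(a)-f(b)-f'(b)(a-b)\ge0$.

Consider a table with $\Mb$ positive definite. Let $(a_i,u_i)$ and $(b_j,v_j)$ be the eigenvalues and orthonormal eigenvectors of $\mathbf A=\Mb/N$ and $\mathbf B=\Ib_K\otimes\Db_0/N$, respectively. The matrix $f'(\mathbf B)$ is block diagonal and $\mathbf A-\mathbf B$ has zero diagonal blocks, so $\tr\{f'(\mathbf B)(\mathbf A-\mathbf B)\}=0$. Therefore
\begin{equation}\label{breg}
\tr f(\mathbf A)-K\tr f(\Db_0/N)=\sum_{i,j}(u_i^Tv_j)^2\Delta(a_i,b_j)\ge0 .
\end{equation}
This proves the first inequality in (\ref{bound}). We also have $\sum_{i,j}(u_i^Tv_j)^2(a_i-b_j)^2=\|\mathbf A-\mathbf B\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm.

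The eigenvalues of $\Db_0/N$ are at most $1$, and
\[
(\Db_0/N)^{-1}=\diag(N/n_1,\ldots,N/n_Q)+(N/n_0)\Jb_Q,
\]
where $\Jb_Q$ is the matrix of ones. So $\tr f(\Db_0/N)$ is bounded above if and only if all the $n_\alpha/N$ are bounded away from zero. For such frequencies the rounded table has $\|\mathbf A-\mathbf B\|_F\le QK/N$. All the $a_i$ and $b_j$ are then bounded away from zero, and (\ref{breg}) is at most $CK^2/N^2$.

Only finitely many tables have $\Mb$ positive definite, so a minimizing table exists. Compare it first with the rounded table for nearly equal frequencies. By (\ref{breg}), its $\tr f(\Db_0/N)$ is bounded, so its frequencies satisfy $n_\alpha\ge\delta N$ for some $\delta=\delta(Q,p)>0$. Now compare it with the rounded table for its own frequencies. This shows that, for the minimizing table too, (\ref{breg}) is at most $CK^2/N^2$.

Let $\kappa=f''(2)/2$. For $b\le1$, we have $\Delta(a,b)\ge\kappa(a-b)^2$ if $a\le2$, and $\Delta(a,b)\ge\kappa$ if $a>2$. Since $\sum_j(u_i^Tv_j)^2=1$ and $K/N$ is small, no $a_i$ exceeds $2$. It follows that
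\[
2\sum_{k=1}^{K-1}(K-k)\|\Db_k\|_F^2=N^2\|\mathbf A-\mathbf B\|_F^2\le CK^2 .
\]
By the Cauchy--Schwarz inequality, $\sum_{k\ge1}\|\Db_k\|_F\le CK\sqrt{1+\log K}$, which is at most $c_0N$ when $c_1$ is small. Theorem~\ref{main} now shows that the table is realized. The second inequality in (\ref{bound}) follows by comparing it with the rounded table for the frequencies that minimize $\Phi_p\{\Db_0\}$.
\end{proof}

In several cases the minimizing table is explicit.

\begin{corollary}\label{coa}
For every $s\ge2$ there is a $c>0$ such that, for $2\le K\le cN/(\log N)^2$, a circulant orthogonal array with $N$ runs, $s$ levels and $K$ factors exists if and only if $s^2$ divides $N$. It gives a $D$-optimal design for $Q=s-1$ stimulus types.
\end{corollary}

\begin{proof}
Divisibility is clearly necessary. If it holds, apply Theorem~\ref{main} with $n_\alpha=N/s$ and $\Db_k=\mathbf 0$ for $k\ge1$. By (\ref{breg}), every design has $|\Mb|\le|\Db_0|^K=(n_0n_1\cdots n_Q/N)^K$. This bound is largest for equal frequencies, and the array attains it.
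\end{proof}

The number of levels here need not be a prime power. Rao's bound gives $K\le(N-1)/(s-1)$ for any orthogonal array of strength two, circulant or not, so the number of factors is optimal up to a factor of order $(\log N)^2$.

We next take $Q=1$. Let $\tilde d_i=2d_i-1$, $a=\sum_i\tilde d_i$ and $r_k=\sum_i\tilde d_i\tilde d_{i+k}$. Then
\begin{equation}\label{binary}
r_k=N-4(n_1-\Tb_k),\qquad 4\Db_k=r_k-a^2/N,\qquad 4\Db_0=N-a^2/N .
\end{equation}
The optimality of the matrices in the next theorem is known; see Cheng and Kao (2015) and, for $N=4t+2$, Cheng, Kao and Phoa (2017) and Lin, Phoa and Kao (2017a). The new assertion is that they are attained at every length.

\begin{theorem}\label{one}
There is an absolute constant $c_2>0$ such that the following holds for $4\le K\le c_2N/(\log N)^2$. Let $r\in\{-1,0,1,2\}$ be congruent to $N$ modulo $4$. There is a design $\db^*\in\{0,1\}^N$ with $|a|\le1$ and $r_1=\cdots=r_{K-1}=r$, so that
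\begin{equation}\label{Mstar}
4\Mb(\db^*)=\Mb^*:=(N-r)\Ib_K+(r-a^2/N)\Jb_K .
\end{equation}
For estimating the HRF, it is universally optimal if $r=0$, optimal for all type 1 criteria if $r=1$ or $2$, and $\Phi_p$-optimal for all $p\in[0,1]$ if $r=-1$.
\end{theorem}

\begin{proof}
Take $n_1=\lfloor N/2\rfloor$ and $\Tb_k=n_1-(N-r)/4$, which is an integer. By (\ref{binary}), $|\Db_k|\le1$ for $k\ge1$, so Theorem~\ref{main} provides $\db^*$.

Cheng and Kao (2015) showed that a design satisfying (\ref{Mstar}) has the stated optimality for $r=0$ (their Section 2.3) and for $r=1$ (their Lemma 2.5). For $r=-1$, their Theorem 2.2 gives it when $K\ge4$ and $N$ is at least the greatest real root of $2x^3+(10-7K)x^2+2(2K-5)(K-1)x+4K^2-7K$. That root is less than $4K$, so the condition holds when $c_2$ is small.

For $r=2$ we include the short verification. Here $\Mb^*=(N-2)\Ib_K+2\Jb_K$ has a simple largest eigenvalue, and its other eigenvalues are equal and positive. By Theorem 2.1 of Cheng (1980), in the form of Lemma 2.4 of Cheng and Kao (2015), such a matrix is optimal for all type 1 criteria if it maximizes both $\tr\Mb$ and
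\[
\Psi(\Mb)=\tr\Mb-\Bigl[\frac K{K-1}\Bigl\{\tr\Mb^2-\frac{(\tr\Mb)^2}K\Bigr\}\Bigr]^{1/2}
\]
among its competitors. For any design put $\theta=a^2/N$. By (\ref{binary}), $|r_k|\ge2$, so $4\Mb(\db)$ has diagonal elements $N-\theta$ and off-diagonal elements of absolute value at least $\max(2-\theta,0)$. Thus its trace is at most $KN=\tr\Mb^*$, and $\Psi(4\Mb(\db))\le K(N-\theta)-K\max(2-\theta,0)\le K(N-2)=\Psi(\Mb^*)$.
\end{proof}

\section{Designs for contrasts between HRFs}\label{sec3}

Now let $Q=2$, and suppose that the parameter of interest is the difference between the two HRFs. For $\mathbf u\in\{0,1,2\}^N$, denote its information matrix by $\Mb_u$. Recode the symbols $0,1,2$ as $0,1,-1$, let $\mathbf X_u$ consist of $K$ successive cyclic shifts of the recoded sequence, and put $\bar\Mb_u=\mathbf X_u^T(\Ib_N-N^{-1}\Jb_N)\mathbf X_u$. Lemma 3.1 of Cheng and Kao (2015) states that $\bar\Mb_u/4-\Mb_u$ is nonnegative definite, and is zero when $\mathbf u$ contains no $0$.

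\begin{theorem}\label{two}
Under the conditions of Theorem~\ref{one}, the design $\mathbf u^*$ with $u_i^*=d_i^*+1$ is $\Phi_p$-optimal over $\{0,1,2\}^N$ for comparing the two HRFs, for all $p\in[0,1]$.
\end{theorem}

\begin{proof}
We use the argument of Cheng and Kao (2015, Theorem 3.2). We have $4\Mb_{u^*}=\Mb^*$, and Theorem~\ref{one} shows that $\mathbf u^*$ is optimal among designs without a $0$. If $\mathbf u$ contains a $0$, the diagonal elements of $\bar\Mb_u$ are at most $N-1$, so $\Phi_p\{4\Mb_u\}\ge\Phi_p\{\bar\Mb_u\}\ge1/(N-1)$. Since $\Phi_p\le\Phi_1$, it remains to check that $\Phi_1\{\Mb^*\}\le1/(N-1)$. For $r=0$ and $r=1$, all eigenvalues of $\Mb^*$ are at least $N-1$. For $r=-1$ and $r=2$, the values of $\Phi_1\{\Mb^*\}$ are, respectively,
\[
\frac1{N+1}\Bigl(1+\frac1{N-K}\Bigr)\qquad\mbox{and}\qquad\frac1{N-2}\Bigl(1-\frac2{N-2+2K}\Bigr).
\]
Both are at most $1/(N-1)$ when $K\le N/2$.
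\end{proof}

\section{Conclusion}\label{sec4}

For $K\le cN/(\log N)^2$, the shift structure of an fMRI design imposes no restriction on its optimal pair counts beyond integrality. This holds for every design length and any fixed number of stimulus types.

Three questions remain. First, we have not determined where, between the orders $N/(\log N)^2$ and $N/\log N$, the conclusion of Theorem~\ref{main} fails. Particular tables, such as those in Theorem~\ref{one}, may be realizable for larger $K$. Second, the constants from our proof are very small. The results are therefore asymptotic, and they do not replace computer search for experiments with a few hundred scans. Third, our optimality results assume uncorrelated errors. Theorem~\ref{main} allows a design to have lagged correlations of constant size, but an optimal table under autoregressive errors need not satisfy (\ref{near}).

\appendix
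\section*{Appendix: A proof of Theorem~\ref{main}}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{lemma}{0}

Throughout, $C$ and $c$ denote positive constants that depend only on $Q$ and $\delta$. We will choose a large constant $A$, then a small $c_0$, and then assume that $N$ is large. The remaining values of $N$ are excluded by decreasing $c_0$ once more.

We may take $K=\lfloor c_0N/(\log N)^2\rfloor$. Indeed, extend the given table to all lags $k<2K$ by setting the missing elements equal to $\lfloor n_\alpha n_\beta/N\rfloor$. The polynomial $\Db(z)=\sum_{1\le k<2K}\Db_kz^k$ then satisfies $\|\Db\|_\infty\le2c_0N$. Put $\pi=\nb/N$.

We identify a finite sequence with its generating Laurent polynomial. We write $|v|$ for the Euclidean norm of a vector and $\|B\|$ for the operator norm of a matrix. A Toeplitz or Hankel matrix formed from the coefficients of $g$ has operator norm at most $\|g\|_\infty$. If the exponents of $g$ span an interval of length at most $N$, Bernstein's inequality for the derivative gives
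\begin{equation}\label{net}
\|g\|_\infty\le2\max\{|g(z)|:z^{20N}=1\}.
\end{equation}

The plan is as follows. A \emph{corrector} is a part of the design containing two sequences of signs, $a$ and $b$. It adds a multiple of the product $a(z)b(z)$ to one element of the pair counts, and it also produces \emph{side terms} at shorter lags. We divide the lags into $O(\log N)$ windows and reserve correctors for each. The rest of the design is filled at random so that the error in every window is moderate. The signs are then chosen window by window, from the longest lags to the shortest.

\subsection{Two probabilistic lemmas}

The first lemma is a variant of the device of Krivine (1979).

\begin{lemma}\label{sine}
Let $\Gamma$ be symmetric with zero diagonal and $\|\Gamma\|\le1/10$. There is a centered Gaussian vector $G$, with unit variances and covariance matrix of norm at most $2$, such that $\E(\sin G_i\sin G_{i'})=\Gamma_{ii'}$ for $i\ne i'$. Two coordinates are uncorrelated whenever $\Gamma_{ii'}=0$.
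\end{lemma}

\begin{proof}
Let $R_{ii'}=\operatorname{arcsinh}(e\Gamma_{ii'})$. The operator norm is submultiplicative for elementwise products, so the power series of $\operatorname{arcsinh}$ gives $\|R\|\le\arcsin(e/10)<1$. Let $G$ have covariance matrix $I+R$. Then $\E(\sin G_i\sin G_{i'})=e^{-1}\sinh R_{ii'}=\Gamma_{ii'}$.
\end{proof}

The second is a form of the Hanson--Wright inequality; compare Rudelson and Vershynin (2013).

\begin{lemma}\label{hw}
Let $G$ be a centered Gaussian vector with covariance matrix of norm at most $2$. Let $X=(X_1,\ldots,X_n)$ have mean zero and consist of blocks with $|X_i|\le C$ that are independent given $G$. Suppose that $\kappa=\E(X\mid G)$ is a smooth, $C$-Lipschitz function of $G$. If $B$ is symmetric with zero diagonal blocks, then
\[
\E\exp\{\theta(X^TBX-\E X^TBX)\}\le\exp(C\theta^2\|B\|_F^2)\qquad\mbox{for }|\theta|\le c/\|B\| .
\]
Consequently, except with probability $N^{-Q-5}$,
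\begin{equation}\label{tail}
|X^TBX-\E X^TBX|\le C\bigl(\|B\|_F\sqrt{\log N}+\|B\|\log N\bigr).
\end{equation}
\end{lemma}

Independent centered blocks are the special case $\kappa=0$.

\begin{proof}
Call $V$ sub-Gaussian if $\E\exp(v^TV)\le\exp(C|v|^2)$ for all $v$. For such a $V$, any matrix $B'$ and an independent standard Gaussian vector $g$,
\begin{equation}\label{sq}
\E e^{\theta^2|B'V|^2}=\E e^{\sqrt2\theta g^TB'V}\le\E e^{C\theta^2|B'^Tg|^2}\le e^{C\theta^2\|B'\|_F^2}\qquad(|\theta|\le c/\|B'\|).
\end{equation}
We also use the Maurey--Pisier inequality [Pisier (1986), Theorem 2.2]: a smooth Lipschitz function $F$ satisfies $\E\exp\{F(g)-\E F(g)\}\le\E\exp\{C|\nabla F(g)|^2\}$, with an absolute constant $C$. It shows that $\kappa$ is sub-Gaussian. Given $G$, the vector $\zeta=X-\kappa$ is sub-Gaussian by Hoeffding's lemma. Since the diagonal blocks of $B$ vanish,
\[
X^TBX-\E X^TBX=\zeta^TB\zeta+2\zeta^TB\kappa+(\kappa^TB\kappa-\E\kappa^TB\kappa).
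\]
By H\"older's inequality, we may treat the three terms separately.

The first is the average of $4\zeta_S^TB_{S,S^c}\zeta_{S^c}$ over all sets $S$ of blocks. Apply Jensen's inequality, condition on $G$, integrate out $\zeta_S$ by Hoeffding's lemma, and use (\ref{sq}). The moment generating functions of the second and third terms are at most $\E\exp(C\theta^2|B\kappa|^2)$, by Hoeffding's lemma and the Maurey--Pisier inequality, respectively. So (\ref{sq}) applies to them as well. Finally, (\ref{tail}) follows from Markov's inequality.
\end{proof}

\subsection{Correctors}

Let $\nu=\lceil1/\delta\rceil\ge2$, and fix a prime $q>2\nu^2$. The following lemma restates a standard construction of complementary sets [Paterson (2000)].

\begin{lemma}\label{array}
For each $\mu=1,q,q^2,\ldots$ there is a $q^2$-by-$\mu$ array over $\mathbb Z_q$ in which each symbol occurs $q\mu$ times and, for each $\tau\ge1$, all $q^2$ ordered pairs occur equally often as entries $\tau$ apart in a row.
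\end{lemma}

\begin{proof}
Start from the $q$-by-$1$ zero array. From a $q$-by-$\mu$ array $H$, form the $q$-by-$q\mu$ array $H'_{g,g'\mu+t}=H_{g',t}+gg'$, where $0\le g,g'<q$ and $0\le t<\mu$. For a $q$th root of unity $\omega\ne1$, let $F_g(z)=\sum_t\omega^{H_{g,t}}z^t$. Then $F'_g=\sum_{g'}\omega^{gg'}z^{g'\mu}F_{g'}$, so $\sum_g|F_g'|^2=q\sum_g|F_g|^2$ on the unit circle. By induction this sum is constant. Hence $\sum_{g,t}\omega^{H_{g,t+\tau}-H_{g,t}}=0$ for all such $\omega$ and all $\tau\ge1$, and the differences at distance $\tau$ are equidistributed. Now replace each row by its $q$ translates.
\end{proof}

A corrector has a \emph{weight} $w\in\{1,2q,2q^2,\ldots\}$, two types $\alpha,\beta\in\{1,\ldots,Q\}$, an interval $I_a=\{-\ell+1,\ldots,0\}$ and an interval $I_b$ of positive integers. Each $i\in I_a\cup I_b$ has a \emph{class} $\chi_i\in\{1,\ldots,\nu\}$ and a sign. We denote the sign at $-i\in I_a$ by $a_i$ and the sign at $i\in I_b$ by $b_i$, and we put $a(z)=\sum a_iz^i$ and $b(z)=\sum b_iz^i$.

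A \emph{block} is a copy of the interval from $-\ell+1$ to $\max I_b$, and it carries a \emph{pattern}. In the pattern $(r,r',\pm)$, the \emph{active} positions are those of class $r$ in $I_a$ and those of class $r'$ in $I_b$. This pattern defines a vector sequence $y$, with $y_{-i}=\pm a_ie_\alpha$ and $y_i=\pm b_ie_\beta$ at the active positions of $I_a$ and $I_b$, respectively, and $y_i=0$ elsewhere. The \emph{blank} pattern has no active position, and its $y$ is zero.

A corrector of weight $1$ has $\nu^2$ \emph{rows}. Each is a single block, one for each pattern $(r,r',+)$. For weight $w=2q\mu$, assign the $2\nu^2$ nonblank patterns to distinct elements of $\mathbb Z_q$, and the blank pattern to all other elements. Replacing the entries of the array in Lemma~\ref{array} by blocks gives $q^2$ rows of $\mu$ blocks each.

Every row is padded with $2K$ inactive positions on each side and is written \emph{twice} in the design. If $y_i=e_\alpha$, the first copy has the symbol $\alpha$ at $i$ and the second has $0$. If $y_i=-e_\alpha$, these two symbols are exchanged. The same rule applies to $\beta$. The symbol counts therefore do not depend on the signs.

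Every inactive position receives a random \emph{filler} symbol, the same in both copies. Fillers are otherwise independent. In the part $I_a$ of a nonblank block, a filler is drawn so that
\[
\E x_i=\frac{\pi-e_\alpha/(2\nu)}{1-1/\nu}.
\]
This defines a probability distribution because all $n_\alpha/N\ge1/\nu$. The same is done with $\beta$ in the part $I_b$. All other fillers have $\E x_i=\pi$. In the two copies we thus have
\begin{equation}\label{split}
x_i-\pi=\sigma_i+\eta_i\pm y_i/2 .
\end{equation}
Here $\eta_i=x_i-\E x_i$ at a filler and $\eta_i=0$ at an active position. With $v_\alpha=(e_\alpha/2-\pi)/(1-1/\nu)$, a block with pattern $(r,r',\pm)$ has
\[
\sigma_i=\{1(\chi_i=r)-1/\nu\}v_\alpha\ \mbox{ on }I_a,\qquad \sigma_i=\{1(\chi_i=r')-1/\nu\}v_\beta\ \mbox{ on }I_b,
\]
and $\sigma_i=0$ at all other positions. Outside the correctors we put $\sigma_i=y_i=0$ and $\eta_i=x_i-\pi$.

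For $k\ge1$, define
\[
R_b(k)=\sum_{i,i+k\in I_b}b_ib_{i+k}1(\chi_i=\chi_{i+k}),\qquad S_b(k)=\sum_{i,i+k\in I_b}\{1(\chi_i=\chi_{i+k})-1/\nu\},
\]
and define $R_a$ and $S_a$ in the same way from the signs and classes on $I_a$.

\begin{lemma}\label{identity}
The sum of $\sigma_i$ over the rows of a corrector is zero, and for every $k\ge1$,
\begin{equation}\label{ss}
\sum_{\rm rows}\sum_i\sigma_i\sigma_{i+k}^T=w\nu\{S_a(k)v_\alpha v_\alpha^T+S_b(k)v_\beta v_\beta^T\}.
\end{equation}
If the whole design has symbol counts $\nb$, then for $1\le k<2K$,
\begin{equation}\label{total}
\begin{split}
\sum_ix_ix_{i+k}^T-\frac{\nb\nb^T}N={}&\sum_i(\sigma_i+\eta_i)(\sigma_{i+k}+\eta_{i+k})^T\\
&+\sum_{\rm correctors}\frac w2\bigl\{(ab)_ke_\alpha e_\beta^T+\nu R_a(k)e_\alpha e_\alpha^T+\nu R_b(k)e_\beta e_\beta^T\bigr\},
\end{split}
\end{equation}
where $(ab)_k$ is the coefficient of $z^k$ in $a(z)b(z)$.
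\end{lemma}

\begin{proof}
Let $w>1$. At each position of a block, both $y$ and $\sigma$ sum to zero over the patterns assigned to $\mathbb Z_q$. By Lemma~\ref{array}, products of entries from different blocks therefore cancel in the sum over the rows. Each pattern $(r,r',\pm)$ occurs $q\mu=w/2$ times. So the lagged products of $y$, and those of $\sigma$, sum to $w$ times their values for the corrector of weight $1$.

For weight $1$, sum over $r$ and $r'$. A position in $I_a$ and a position in $I_b$ are both active in exactly one row. Two positions in the same interval are both active in $\nu$ rows if their classes agree, and in none otherwise. Thus $\sum_{\rm rows}\sum_iy_iy_{i+k}^T$ is $w$ times the expression in braces in (\ref{total}). The claims about $\sigma$ follow in the same way, because $1(\chi_i=r)-1/\nu$ sums to zero over $r$.

Finally, the left side of (\ref{total}) equals $\sum_i(x_i-\pi)(x_{i+k}-\pi)^T$. Substitute (\ref{split}). The two copies of a padded row have the same $\sigma+\eta$ and opposite $y$, so the terms linear in $y$ cancel. The padding also prevents products between the $y$'s of different copies.
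\end{proof}

The terms involving $R_a$ and $R_b$ in (\ref{total}) are the side terms.

\subsection{The layout of the design}

Let $k_0=0$ and $k_{j+1}=k_j+1+\lfloor k_j/50\rfloor$, and let $J$ be the least index with $k_J\ge K$. For $1\le j\le J$, let $\lambda_j$ be the piecewise linear function that equals $1$ at $k_j$ and vanishes outside $(k_{j-1},k_{j+1})$. We call the integers in this open interval \emph{window $j$}. Note that $\sum_j\lambda_j=1$ on $[1,k_J]$. Let $\ell_j$ be the least power of two that is at least $k_{j+1}-k_{j-1}-1$. Then $\ell_j$ is nondecreasing, $J\le C\log N$, $k_{J+1}\le2K$, $\ell_J\le K$, and
\begin{equation}\label{grid}
k_{j+1}\ge1.02k_j,\qquad k_j/50\le\ell_j\le3k_j,\qquad5(\ell_j-1)\le k_{j-1}.
\end{equation}
For the last inequality, use $\ell_j-1\le2(\lfloor k_{j-1}/50\rfloor+\lfloor k_j/50\rfloor)$. The right side is zero if $k_j<50$, and otherwise it is at most $0.08k_j$, while $k_{j-1}\ge0.96k_j$.

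For a polynomial $g$, let $\lambda_jg$ have coefficients $\lambda_j(k)g_k$. The absolute second differences of $\lambda_j$ sum to at most $C/\ell_j$. Hence $|\sum_k\lambda_j(k)e^{\mathrm ikt}|\le C\min\{\ell_j,1/(\ell_jt^2)\}$ for $t$ in the period interval centered at $0$. This function has bounded integral, so $\|\lambda_jg\|_\infty\le C\|g\|_\infty$.

A \emph{test for window $j$} is the real or imaginary part $\psi$ of a sequence $\lambda_j(k)z^k$ with $z^{20N}=1$. It has at most $\ell_j$ nonzero terms, each of absolute value at most $1$, and its Fourier transform has $L^1$ norm at most $C$. Write $\langle g,\psi\rangle=\sum_kg_k\psi_k$. By (\ref{net}), $\|\lambda_jg\|_\infty\le4\max_\psi|\langle g,\psi\rangle|$.

Put
\begin{equation}\label{m}
m_j=2\Bigl\lceil A\log N+A(N\ell_j\log N)^{1/2}/K\Bigr\rceil .
\end{equation}
We have $m_{j'}\le Cm_j(\ell_{j'}/\ell_j)^{1/2}$ for $j'>j$. The geometric growth in (\ref{grid}) therefore gives
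\begin{equation}\label{sums}
\sum_{j'>j}m_{j'}\frac{\ell_j}{\ell_{j'}}\le Cm_j,\qquad K\sum_jm_j\le CA\{K(\log N)^2+(NK\log N)^{1/2}\}\le CA\sqrt{c_0}\,N .
\end{equation}

We use the Golay--Rudin--Shapiro polynomials, defined by $P_1=\tilde P_1=1$, $P_{2\ell}=P_\ell+z^\ell\tilde P_\ell$ and $\tilde P_{2\ell}=P_\ell-z^\ell\tilde P_\ell$. Each of $P_\ell$ and $\tilde P_\ell$ has $\ell$ coefficients, all equal to $\pm1$, and
\begin{gather}
P_\ell(z)P_\ell(1/z)+\tilde P_\ell(z)\tilde P_\ell(1/z)=2\ell,\label{golay}\\
P_{2\ell}u+\tilde P_{2\ell}v=P_\ell(u+v)+\tilde P_\ell z^\ell(u-v).\label{descend}
\end{gather}

For each window $j$ and each ordered pair of types $(\alpha,\beta)$, we reserve a \emph{unit} of correctors with these types. To describe it, write $m=m_j$, $\ell=\ell_j$ and $L=k_{j-1}+1$. Let $w^*$ be the largest weight not exceeding $K/\ell$, so that $K/(2q)\le w^*\ell\le K$.

The unit begins with $m$ \emph{initial correctors} of weight $w^*$, with $|I_a|=\ell$ and $I_b=[L-\ell+1,L+\ell-1]$. They are followed by a list of \emph{steps}. A step with parameters $(w,\ell')$ consists of $8q$ correctors of weight $w$, with $|I_a|=\ell'$ and
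\[
I_b=I:=[L-2\ell+2,L+3\ell-3].
\]
Half of them have $a=P_{\ell'}$, and the other half have $a=\tilde P_{\ell'}$. The steps, in order, are:
\begin{enumerate}
\item[(i)] $m$ steps with parameters $(w^*,\ell)$;
\item[(ii)] one step $(w,\ell)$ for each weight $w<w^*$, in decreasing order;
\item[(iii)] the steps $(1,\ell/2),(1,\ell/4),\ldots,(1,1)$, if $\ell>1$;
\item[(iv)] a last step $(1,1)$.
\end{enumerate}
The signs $a$ of the initial correctors and all signs $b$ are called \emph{free}.

By (\ref{grid}), the intervals $I_b$ consist of positive integers. Also by (\ref{grid}),
\begin{equation}\label{short}
R_a,\ R_b,\ S_a\mbox{ and }S_b\mbox{ vanish at all lags }k>k_{j-1}\mbox{ for the correctors of window }j.
\end{equation}
A unit has at most $Cm_j$ correctors. Each occupies at most $CK$ positions, since its blocks have length at most $C\ell_j$ and a row has at most $w^*$ blocks. By (\ref{sums}), once $A$ is fixed we can choose $c_0$ so that $K\sum_jm_j\le N$ and all the correctors together occupy at most $N/2$ positions. We place them at the start of the design.

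The next $N'=\lfloor N/4\rfloor$ positions will produce the bulk of the required correlations. Let $\epsilon=\delta/Q$. Let $\Gamma$ be the symmetric matrix of $N'$-by-$N'$ blocks whose $(i,i+k)$th block is $\Db_k/(\epsilon^2N')$ for $1\le k<2K$, and whose other blocks on and above the diagonal vanish. Then $\|\Gamma\|\le2Q\|\Db\|_\infty/(\epsilon^2N')\le1/10$ for small $c_0$. Take $G$ from Lemma~\ref{sine}. Given $G$, draw the symbols in these positions independently, with probability $\pi_\alpha+\epsilon\sin G_{i,\alpha}$ for type $\alpha$ at position $i$, and the remaining probability for $0$.

The last positions, at least $N/4$ in number, receive independent symbols with $\E x_i=\pi$. With these choices,
\begin{equation}\label{mean}
\E\sum_i\eta_i\eta_{i+k}^T=(1-k/N')\Db_k\qquad(1\le k<2K).
\end{equation}

\subsection{Choosing the classes and the random symbols}

For $1\le k<2K$, let $Z^0_k$ be obtained from $\Db_k$ by subtracting the first sum on the right side of (\ref{total}) and the side terms $R_a$ of all correctors in steps. It does not depend on the free signs.

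\begin{lemma}\label{start}
The classes and the random symbols can be chosen so that the design has symbol counts $\nb$, and $\|\lambda_jZ^0\|_\infty\le CKm_j/\sqrt A$ for $j=1,\ldots,J$.
\end{lemma}

\begin{proof}
Choose all classes independently and uniformly. Consider an element of either $\sum_i\sigma_i\sigma_{i+k}^T$ or the sum of the side terms $R_a$ of the steps. It is a sum of terms $1(\chi_i=\chi_{i'})-1/\nu$ with coefficients bounded by $Cw$. In the first case this follows from (\ref{ss}). In the second case, the part obtained by replacing each indicator with $1/\nu$ cancels within each step, by (\ref{golay}). Each of these terms is the inner product of the independent centered vectors $(1(\chi_i=r)-1/\nu)_{r\le\nu}$ and $(1(\chi_{i'}=r)-1/\nu)_{r\le\nu}$.

Applying a test for window $j$ thus gives a quadratic form as in Lemma~\ref{hw}. By (\ref{short}), only correctors of windows $j'>j$ contribute. The matrix belonging to one such corrector has at most $C\ell_{j'}$ rows, each with at most $C\ell_j$ nonzero elements of size at most $Cw$. Since $w\ell_{j'}\le K$, its norms satisfy
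\begin{equation}\label{norms}
\|B\|\le CK,\qquad\|B\|_F^2\le CK^2\ell_j/\ell_{j'}.
\end{equation}
The full matrix is the direct sum of these. By (\ref{tail}), (\ref{sums}) and a union bound, we can fix the classes so that, for every $j$, both contributions to $\|\lambda_jZ^0\|_\infty$ are at most $CK(m_j\log N)^{1/2}$.

Let $\sigma^{\rm row}(z)$ be the generating polynomial of $\sigma$ on a row. By (\ref{ss}) and (\ref{short}), the nonconstant part of $\sum_{\rm rows}|\sigma^{\rm row}(z)|^2$ is a sum of the pieces just estimated. Hence, on the unit circle,
\begin{equation}\label{flat}
\sum_{\rm rows}|\sigma^{\rm row}(z)|^2\le CN+CK\sum_jm_j\le CN .
\end{equation}

Now draw the random symbols, and apply a test $\psi$ for window $j$ to the remaining terms. The products of $\sigma$ with $\eta$ give a linear form in the independent centered fillers. By Parseval's identity and (\ref{flat}), its squared coefficients sum to at most $C|\psi|^2N\le C\ell_jN$. Hoeffding's inequality bounds it by $C(N\ell_j\log N)^{1/2}$, except with probability $N^{-Q-5}$.

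The products of $\eta$ with $\eta$ give a quadratic form as in Lemma~\ref{hw}, once the two copies of each filler are identified. Its diagonal blocks vanish because those copies are more than $2K$ apart. It has $\|B\|\le C\ell_j$ and $\|B\|_F^2\le CN\ell_j$, so by (\ref{tail}) it is within $C(N\ell_j\log N)^{1/2}$ of its mean. By (\ref{mean}), that mean cancels $\Db_k$ up to the term $k\Db_k/N'$. Bernstein's inequality bounds the contribution of this term to $\|\lambda_jZ^0\|_\infty$ by $k_{j+1}\|\lambda_j\Db\|_\infty/N'\le C\ell_j$.

By a union bound and (\ref{m}), with probability at least $1-N^{-Q}$,
\[
\|\lambda_jZ^0\|_\infty\le C\{K(m_j\log N)^{1/2}+(N\ell_j\log N)^{1/2}+\ell_j\}\le CKm_j/\sqrt A\qquad\mbox{for all }j.
\]

It remains to obtain the exact symbol counts. Outside the last group of positions, $\sigma$ and $\pm y$ sum to zero, while $\sum_i\eta_i$ has mean zero and variance $O(N)$. So, with probability at least $1/2$, the counts required of the last group are within $C\sqrt N$ of their expectations. By Stirling's formula, the last group then has exactly these counts with probability at least $cN^{-Q/2}$. This exceeds $2N^{-Q}$, so both conclusions hold with positive probability.
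\end{proof}

\subsection{Choosing the free signs}

From now on the classes and the random symbols are fixed. The next lemma shows that a unit can remove an error in its window exactly, and that its side terms have little effect on windows of much shorter lags.

\begin{lemma}\label{unit}
Consider a unit of window $j'$, and write $m=m_{j'}$ and $\ell=\ell_{j'}$. Let $f$ be an integer polynomial supported on this window, with $\|f\|_\infty\le mK/(40q)$. If $A$ is large, the free signs of the unit can be drawn at random so that the following hold.
\begin{enumerate}
\item[(a)] For every outcome, the sum of $(w/2)a(z)b(z)$ over the correctors of the unit equals $f$.
\item[(b)] Let $g$ be any element of the sum of the side terms of the free signs. For $j<j'$ and every test $\psi$ for window $j$,
\[
\E\exp(\theta\langle g,\psi\rangle)\le C\exp(C\theta^2K^2m\ell_j/\ell)\qquad\mbox{for }|\theta|\le c/K.
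\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The initial correctors.} Let $\phi_k=2f_k/(mw^*\ell)$. The Hankel matrix $(\phi_{i+i'})$, with $0\le i<\ell$ and $L-\ell<i'<L+\ell$, has norm at most $\|\phi\|_\infty\le1/10$. Apply Lemma~\ref{sine} to the symmetric matrix that has this matrix and its transpose as off-diagonal blocks and zeros elsewhere. Given $G$, draw independent signs whose means are the sines of the coordinates of $G$. This produces a pair $(a,b)$ with $\E(a_ib_{i'})=\phi_{i+i'}$. Each of $a$ and $b$, taken alone, consists of independent uniform signs. Since $f$ is supported on $[L,L+\ell-1]$, we have $\E(ab)_k=\ell\phi_k$ for all $k$.

Use $m$ independent such pairs, and let
\[
\rho=f-\frac{w^*}2\sum ab,\qquad u=\frac{\rho(z)P_\ell(1/z)}{2\ell w^*},\qquad v=\frac{\rho(z)\tilde P_\ell(1/z)}{2\ell w^*}.
\]
The polynomial $\rho$ has mean zero. It has integer coefficients, because $m$ is even and the parity of $(ab)_k$ does not depend on the signs. By (\ref{golay}), $\rho=w^*(P_\ell u+\tilde P_\ell v)$. Both $u$ and $v$ are supported on $[L-2\ell+2,L+2\ell-2]$.

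For a real sequence $\xi$, the sum $\sum_i\xi_iu_i$ is a sum of $m$ independent centered bilinear forms in $(a,b)$, each with matrix $-((\xi P_\ell)_{i+i'})/(4\ell)$. By (\ref{golay}), the coefficients of $\xi P_\ell$ have squared norm at most $2\ell|\xi|^2$, so this matrix has Frobenius norm at most $|\xi|$. Lemma~\ref{hw} gives
\begin{equation}\label{lin}
\Pr\Bigl(\Bigl|\sum_i\xi_iu_i\Bigr|>x|\xi|\Bigr)\le2\exp(-cx^2/m)\qquad(0\le x\le m),
\end{equation}
and the same bound holds for $v$.

For a set $S$, let $u_S$ be obtained from $u$ by deleting the coefficients outside $S$. Let $\mathcal E$ be the event that $|u_i|,|v_i|\le m$ for all $i$, and that $\|u_S\|_\infty,\|v_S\|_\infty\le m\sqrt\ell$ whenever $S$ is the set of positions of one class in $I_b$ for a corrector in a step of kind (i). By (\ref{net}), (\ref{lin}) and $m\ge A\log N$, we have $\Pr(\mathcal E)\ge1/2$ for large $A$. We draw the initial signs conditionally on $\mathcal E$.

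\emph{The steps.} Each step $(w,\ell')$ receives as input two real polynomials supported on $I$, with coefficients of absolute value at most $2q$. Round each coefficient independently to an adjacent integer, so that its mean is unchanged. Call the results $U$ and $V$, and call the differences between the inputs and these results the \emph{remainders} $u'$ and $v'$. All coefficients of the remainders lie in $(-1,1)$.

Independently for each $i\in I$, choose the signs $b_i$ of the $4q$ correctors with $a=P_{\ell'}$ uniformly at random, subject to their sum being $2U_i$. Do the same with $V$ for the correctors with $a=\tilde P_{\ell'}$. The step then contributes $w(P_{\ell'}U+\tilde P_{\ell'}V)$ to the sum in (a).

Let $(u',v')$ denote the remainders of the preceding step, taken as zero before the first step. The inputs for the four kinds of step are:
\begin{enumerate}
\item[(i)] $(u/m+u',\,v/m+v')$;
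\item[(ii)] $(w'/w)(u',v')$, where $w'\le2qw$ is the preceding weight;
\item[(iii)] $(u'+v',\,z^{\ell'}(u'-v'))$;
\item[(iv)] $(u'+v',\,0)$.
\end{enumerate}
These inputs obey the bound $2q$. They are supported on $I$, since the shifts in (iii) add up to $\ell-1$.

After the $m$th step, the part of $\rho$ not yet produced is $w^*(P_\ell u'+\tilde P_\ell v')$. By the choice of inputs and (\ref{descend}), after each later step $(w,\ell')$ it is $w(P_{\ell'}u'+\tilde P_{\ell'}v')$. Just before the last step it is therefore $u'+v'$. This is an integer polynomial, because $\rho$ and all contributions so far are. Hence the last step leaves no remainder, which proves (a).

\emph{The side terms.} The quantity $\langle g,\psi\rangle$ is a sum of forms $a^TBa$ and $b^TBb$, where each $B$ has zero diagonal and satisfies (\ref{norms}). For a sequence $b$, for example, $B_{ii'}=(w\nu/4)\psi_{|i-i'|}1(\chi_i=\chi_{i'})$. By H\"older's inequality, it suffices to split the sum into a bounded number of parts and prove (b) for each.

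The sequences $a$ of the initial correctors form one part, and their sequences $b$ form another. Before conditioning, each part involves only independent uniform signs, so Lemma~\ref{hw} and (\ref{norms}) give (b). Conditioning on $\mathcal E$ costs at most a factor of $2$.

Now fix the initial signs, and consider a sequence $b$ in the $t$th step. Condition on all choices made in steps $1,\ldots,t-2$. These determine the input of step $t-1$, whose remainders then have independent centered coefficients. In each of the two input polynomials of step $t$, different coefficients depend on different remainders. So the $b_i$ are conditionally independent. Their mean vector $\bar b$ is $u/(2qm)$ or $v/(2qm)$ if $t\le m$, and is zero if $t>m$. With $\zeta=b-\bar b$,
\[
b^TBb=\bar b^TB\bar b+(2\bar b^TB\zeta+\zeta^TB\zeta).
\]
On a class $S$, the vector $B\bar b$ is $w\nu/4$ times the convolution of $\bar b_S$ with the even extension of $\psi$. Parseval's identity and the definition of $\mathcal E$ give
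\[
|B\bar b|^2\le Cw^2|\psi|^2\max_S\|\bar b_S\|_\infty^2\le Cw^2\ell_j\ell\le CK^2\ell_j/\ell .
\]
By Hoeffding's lemma and Lemma~\ref{hw}, the term in parentheses has conditional moment generating function at most $\exp(C\theta^2K^2\ell_j/\ell)$ for $|\theta|\le c/K$. Divide these terms into $16q$ parts, according to the parity of $t$ and the place of the corrector within its step. Within one part, the conditional bounds multiply. There are at most $Cm$ steps, so each part satisfies (b).

The last part is the sum of the terms $\bar b^TB\bar b$ over the first $m$ steps. By Fourier inversion, $|\bar b^TB\bar b|$ is at most $Cw^*\sum_S\int|\bar b_S(z)|^2|\psi(z)|$, the integral being over the unit circle. Since $\int|\psi(z)|\le C$ and $w^*\le K/\ell$, this part is bounded in absolute value by $CK$ times an average, with nonrandom weights, of variables
\[
Y=|u_S(z)|^2/(m\ell)\qquad\mbox{or}\qquad Y=|v_S(z)|^2/(m\ell).
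\]
On $\mathcal E$ we have $Y\le m$, and (\ref{lin}) gives $\Pr(Y>x)\le4e^{-cx}$ for $x\le m$. Thus $\E(e^{cY}\mid\mathcal E)\le C$ for a smaller $c$. By Jensen's inequality, the moment generating function of the last part is at most $C$ for $|\theta|\le c/K$. This completes the proof of (b).
\end{proof}

\subsection{Completion of the proof}

We treat the windows in the order $j=J,J-1,\ldots,1$. Let $g_j$ be the matrix polynomial formed by all side terms of the free signs of window $j$, and put $\Lambda_j=\lambda_j+\cdots+\lambda_J$ and $\Lambda_{J+1}=0$. When window $j$ is reached, define
\[
Z^{(j)}=Z^0-\sum_{j'>j}g_{j'},\qquad f_j=\lfloor\Lambda_jZ^{(j)}\rfloor-\lfloor\Lambda_{j+1}Z^{(j)}\rfloor,
\]
where the floor is applied to every element of every coefficient. Then $f_j$ has integer coefficients and is supported on window $j$. The elements of its coefficients differ from those of $\lambda_jZ^{(j)}$ by less than $1$.

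If $\|f_j\|_\infty\le m_jK/(40q)$, apply Lemma~\ref{unit} to the unit with types $(\alpha,\beta)$ and the $(\alpha,\beta)$th element of $f_j$, for each of the $Q^2$ pairs. Otherwise, declare a failure and apply the lemma to the zero polynomial instead.

In either case, Lemma~\ref{unit}(b) holds conditionally on all earlier choices. Fix an element of the matrices and a test $\psi$ for window $j$. Multiplying the conditional bounds, and using $J\le C\log N$ and (\ref{sums}), we obtain
\[
\E\exp\Bigl(\theta\sum_{j'>j}\langle g_{j'},\psi\rangle\Bigr)\le N^C\exp(C\theta^2K^2m_j)\qquad(|\theta|\le c/K).
\]
Take $\theta=\pm(\log N/m_j)^{1/2}/K$, which is permitted when $A$ is large. Markov's inequality and a union bound show that, with positive probability,
\[
\Bigl\|\lambda_j\sum_{j'>j}g_{j'}\Bigr\|_\infty\le CK(m_j\log N)^{1/2}\le CKm_j/\sqrt A\qquad\mbox{for all }j .
\]
On this event, Lemma~\ref{start} gives $\|f_j\|_\infty\le\|\lambda_jZ^{(j)}\|_\infty+\ell_j\le CKm_j/\sqrt A$. The constant $C$ does not depend on $A$. So, for large $A$, there is an outcome with no failure.

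Fix such an outcome, and let $Z=Z^0-\sum_jg_j$. By (\ref{short}), $Z$ agrees with $Z^{(j)}$ on window $j$. Hence $f_j=\lfloor\Lambda_jZ\rfloor-\lfloor\Lambda_{j+1}Z\rfloor$, and $\sum_jf_j=\lfloor Z\rfloor$ at the lags $1,\ldots,k_J$. By (\ref{total}) and Lemma~\ref{unit}(a), the design satisfies
\[
\Tb_k-\sum_ix_ix_{i+k}^T=Z_k-\lfloor Z_k\rfloor\qquad(1\le k<K).
\]
The elements on the left are integers, and those on the right lie in $[0,1)$. Both sides therefore vanish, and the design realizes the table. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bura\v{c}as, G. T. and Boynton, G. M. (2002). Efficient design of event-related fMRI experiments using $m$-sequences. \emph{NeuroImage} \textbf{16} 801--813.

Cheng, C.-S. (1980). Optimality of some weighing and $2^n$ fractional factorial designs. \emph{Ann. Statist.} \textbf{8} 436--446.

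Cheng, C.-S. and Kao, M.-H. (2015). Optimal experimental designs for fMRI via circulant biased weighing designs. \emph{Ann. Statist.} \textbf{43} 2565--2587.

Cheng, C.-S., Kao, M.-H. and Phoa, F. K. H. (2017). Optimal and efficient designs for functional brain imaging experiments. \emph{J. Statist. Plann. Inference} \textbf{181} 71--80.

Craigen, R., Faucher, G., Low, R. and Wares, T. (2013). Circulant partial Hadamard matrices. \emph{Linear Algebra Appl.} \textbf{439} 3307--3317.

Golay, M. J. E. (1961). Complementary series. \emph{IRE Trans. Inform. Theory} \textbf{7} 82--87.

Harvey, N. and Sahami, A. (2024). Explicit orthogonal arrays and universal hashing with arbitrary parameters. arXiv:2405.08787.

Hedayat, A. S., Sloane, N. J. A. and Stufken, J. (1999). \emph{Orthogonal Arrays: Theory and Applications}. Springer, New York.

Kao, M.-H. (2015). Universally optimal fMRI designs for comparing hemodynamic response functions. \emph{Statist. Sinica} \textbf{25} 499--506.

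Keevash, P. (2014). The existence of designs. arXiv:1401.3665.

Kiefer, J. (1975). Construction and optimality of generalized Youden designs. In \emph{A Survey of Statistical Design and Linear Models} 333--353. North-Holland, Amsterdam.

Krivine, J.-L. (1979). Constantes de Grothendieck et fonctions de type positif sur les sph\`eres. \emph{Adv. Math.} \textbf{31} 16--30.

Kuperberg, G., Lovett, S. and Peled, R. (2017). Probabilistic existence of regular combinatorial structures. \emph{Geom. Funct. Anal.} \textbf{27} 919--972.

Lin, Y.-L., Phoa, F. K. H. and Kao, M.-H. (2017a). Optimal design of fMRI experiments using circulant (almost-)orthogonal arrays. \emph{Ann. Statist.} \textbf{45} 2483--2510.

Lin, Y.-L., Phoa, F. K. H. and Kao, M.-H. (2017b). Circulant partial Hadamard matrices: Construction via general difference sets and its application to fMRI experiments. \emph{Statist. Sinica} \textbf{27} 1715--1724.

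Liu, T. T. and Frank, L. R. (2004). Efficiency, power, and entropy in event-related fMRI with multiple trial types. Part I: Theory. \emph{NeuroImage} \textbf{21} 387--400.

Lu, X.-N., Mishima, M., Miyamoto, N. and Jimbo, M. (2021). Optimal and efficient designs for fMRI experiments via two-level circulant almost orthogonal arrays. \emph{J. Statist. Plann. Inference} \textbf{213} 33--49.

Paterson, K. G. (2000). Generalized Reed--Muller codes and power control in OFDM modulation. \emph{IEEE Trans. Inform. Theory} \textbf{46} 104--120.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}. Lecture Notes in Math. \textbf{1206} 167--241. Springer, Berlin.

Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} \textbf{18} no.~82.

Rudin, W. (1959). Some theorems on Fourier coefficients. \emph{Proc. Amer. Math. Soc.} \textbf{10} 855--859.

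Young, C. (2026). An asymptotic form of the Hadamard conjecture. arXiv:2612.12372.

\endgroup
\end{document}
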